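# A one-page proof of the Lenz–Mubayi eigenvalue theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenz and Mubayi proved that a dense $k$-uniform hypergraph with asymptotically no more cycles $C_{\pi,4\ell}$ than a random one has a spectral gap with respect to the partition $\pi$. We derive this from one explicit inequality, proved by a short induction on the number of parts of $\pi$. The proof uses only Cauchy–Schwarz, Jensen's inequality and the spectral theorem for symmetric matrices. It applies to cycles of every even length.

## 1. The theorem

Let $H$ be a $k$-uniform hypergraph with loops on a set $V$ of $n$ vertices, so its edges are $k$-element multisets. Let $\pi$ be a partition $k=k_1+\dots+k_t$ with $t\ge2$, listed in any fixed order.

**Eigenvalues** [4, 6]. Let $\tau:V^k\to\{0,1\}$ be the indicator of the tuples that form edges, and put $q=k!\,|E(H)|/n^k$. Regard $\tau$ as a function on $V^{k_1}\times\dots\times V^{k_t}$. Then

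$$\lambda_{1,\pi}(H)=\max\Big|\sum_{x_1,\dots,x_t}\tau(x_1,\dots,x_t)\,y_1(x_1)\cdots y_t(x_t)\Big|,$$

where the maximum is over Euclidean unit vectors $y_i\in\mathbb R^{V^{k_i}}$. The second eigenvalue $\lambda_{2,\pi}(H)$ is the same maximum with $\tau-q$ in place of $\tau$.

**Cycles.** Fix $r\ge2$. Let $F_2$ be the graph cycle of length $2r$, with its two vertex classes. For $t\ge 3$, build the $t$-partite $t$-uniform hypergraph $F_t$ by *doubling*: take two disjoint copies of $F_{t-1}$ and, for each edge $e$ of $F_{t-1}$, add one new vertex $z_e$ to both copies of $e$. The new vertices form class $t$. Thus $F_t$ has

$$m=2^{t-1}r$$

edges. The cycle $C_{\pi,2r}$ is obtained from $F_t$ by replacing each vertex of class $i$ with $k_i$ vertices. This is the cycle of [6, 7] in different notation, as we check in Section 4.

**Theorem 1.** *Fix $0<p<1$, $\pi$ and $r\ge2$, and let $C=C_{\pi,2r}$. Let $H_n$ be $k$-uniform hypergraphs with loops, where $H_n$ has $n$ vertices, at least $(p-o(1))\binom nk$ edges, and at most $(p^m+o(1))\,n^{|V(C)|}$ labeled copies of $C$. Then*

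$$\lambda_{1,\pi}(H_n)=pn^{k/2}+o(n^{k/2})\qquad\text{and}\qquad\lambda_{2,\pi}(H_n)=o(n^{k/2}).$$

The case $r=2\ell$ is the implication $\mathtt{Cycle}_{4\ell}[\pi]\Rightarrow\mathtt{Eig}[\pi]$, the main theorem of Lenz and Mubayi [7].

### Previous proofs

The graph case is due to Chung, Graham and Wilson [2]. Lenz and Mubayi treated coregular hypergraphs in [6] and all hypergraphs in [7]. The proof in [7] forms a matrix from iterated products of $\tau$ and imports a trace formula for it from [6]. It shows that the top eigenvector is nearly constant, repeats this for every ordering of $\pi$, and finishes with a multilinear expansion. Nine lemmas support the argument.

There is also a route through discrepancy. For length four, the cycle count implies low discrepancy by Conlon, Hàn, Person and Schacht [3] when $\pi=1+\dots+1$, and by Towsner [8] in a more general setting. The short combinatorial treatment of Towsner's theorem in [1] omits this implication, calling its proof "rather technical". Recently Hàn [5] gave a shorter proof that low discrepancy implies a spectral gap for $\pi=1+\dots+1$, using a spectral regularity lemma for tensors. His argument starts from discrepancy, so it does not by itself give Theorem 1.

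### What is new

We prove an explicit inequality, Theorem 2, from which Theorem 1 follows by normalization. The key is estimate (3), which carries the *second* eigenvalue through a single doubling and so reduces the problem to matrices. No eigenvector approximation, reordering of $\pi$, discrepancy or regularity lemma is needed.

The proof also gives more than [7]:

- It covers lengths $2r\equiv2\pmod 4$, which [7] obtains only for $t=2$.
- It gives a bound with the best possible exponent and an absolute constant.
- It needs the cycle count for only one ordering of $\pi$. Different orderings can give non-isomorphic cycles (Section 5).

Some ingredients are standard. Doubling is used in [3], the function $g$ below is the product $f*f$ of [6, 7], and our base case is a form of the trace argument for graphs [2].

## 2. The inequality

Let $X_1,\dots,X_t$ be nonempty finite sets. Expectations, inner products and the norms $\|\cdot\|_2$ are taken with respect to uniform probability measures. A *unit product* is a function $u_1(x_1)\cdots u_t(x_t)$ with $\|u_i\|_2=1$ for all $i$. The constant function $\mathbf 1$ is an example.

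For $f:X_1\times\dots\times X_t\to\mathbb R$, define the spectral norm and the cycle density by

$$\|f\|=\max_{u\text{ a unit product}}|\mathbb E[fu]|,\qquad D_t(f)=\mathbb E_\varphi\prod_{e\in E(F_t)}f(\varphi(e)).$$

Here $\varphi$ sends each vertex of class $i$ independently to a uniformly random element of $X_i$.

**Theorem 2.** *Let $t,r\ge2$ and $m=2^{t-1}r$. If $0\le p\le\mathbb Ef$, then*

$$D_t(f)\ \ge\ p^m+\Big(\frac{\|f-p\|}{9}\Big)^m .$$

**Proof.** Put $X=X_1\times\dots\times X_{t-1}$, and define $T:L^2(X)\to L^2(X_t)$ by

$$(Tv)(z)=\mathbb E_x\,f(x,z)v(x).$$

Maximizing over the last factor in the definition of $\|f-p\|$ gives a unit product $u$ on $X$ with $\|f-p\|=\|Tu-pa\|_2$, where $a=\mathbb Eu$. Put $w=u-a\mathbf 1$. Then $|a|\le1$, $\mathbb Ew=0$ and $\|w\|_2\le1$. Set

$$\alpha=\|T\mathbf 1-p\|_2,\qquad \beta=\|Tw\|_2 .$$

Since $Tu-pa=a(T\mathbf 1-p)+Tw$, we have

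$$\|f-p\|\le\alpha+\beta. \tag{1}$$

Since $T\mathbf 1$ has mean $\mathbb Ef\ge p\ge0$, we also have

$$\|T\mathbf 1\|_2^2=p^2+2p(\mathbb Ef-p)+\alpha^2\ \ge\ p^2+\alpha^2. \tag{2}$$

We now use induction on $t$.

*Base case $t=2$.* Here $m=2r$ and $D_2(f)=\operatorname{tr}\big((T^*T)^r\big)$. For every unit vector $v$, Jensen's inequality in an eigenbasis of the positive semidefinite operator $T^*T$ gives

$$\langle v,(T^*T)^rv\rangle\ge\langle v,T^*Tv\rangle^r=\|Tv\|_2^m .$$

Compute the trace in an orthonormal basis containing $\mathbf 1$ and, if $w\ne0$, also $w/\|w\|_2$. Using (2) and then (1), we get

$$D_2(f)\ \ge\ \|T\mathbf 1\|_2^m+\beta^m\ \ge\ p^m+\alpha^m+\beta^m\ \ge\ p^m+\Big(\frac{\|f-p\|}2\Big)^m .$$

*Inductive step $t\ge3$.* For $x,x'\in X$, let

$$g(x,x')=\mathbb E_z\,f(x,z)f(x',z).$$

Regard $g$ as a function of the $t-1$ variables $(x_i,x_i')\in X_i^2$. Averaging first over the images of the new vertices $z_e$ of $F_t$ shows that

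$$D_t(f)=D_{t-1}(g).$$

Write $v\otimes v'$ for the function $v(x)v'(x')$, so that $\|Tv\|_2^2=\mathbb E[g\cdot(v\otimes v)]$. Taking $v=\mathbf 1$ and using (2) gives

$$\alpha^2\le\mathbb E[g-p^2]\le\|g-p^2\| .$$

In particular, $\mathbb Eg\ge p^2$. Taking $v=w$ and using $\mathbb Ew=0$ gives

$$\beta^2=\mathbb E\big[(g-p^2)(w\otimes w)\big]\le4\,\|g-p^2\|.$$

The last inequality holds because

$$w\otimes w=u\otimes u-a\,u\otimes\mathbf 1-a\,\mathbf 1\otimes u+a^2\,\mathbf 1\otimes\mathbf 1$$

is a combination of four unit products on $X_1^2\times\dots\times X_{t-1}^2$, with coefficients in $[-1,1]$. By (1), therefore,

$$\|f-p\|^2\le9\,\|g-p^2\|. \tag{3}$$

Finally, apply the induction hypothesis to $g$ and $p^2$, and then use (3):

$$D_t(f)=D_{t-1}(g)\ \ge\ (p^2)^{m/2}+\Big(\frac{\|g-p^2\|}9\Big)^{m/2}\ \ge\ p^m+\Big(\frac{\|f-p\|}9\Big)^m. \qquad\blacksquare$$

## 3. Proof of Theorem 1

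Take $X_i=V^{k_i}$ and $f=\tau$, and put $d=\mathbb Ef$. Rescaling the unit vectors gives

$$\lambda_{1,\pi}(H_n)=n^{k/2}\|f\|,\qquad\lambda_{2,\pi}(H_n)=n^{k/2}\|f-q\| .$$

Only $O(n^{k-1})$ edges have a repeated vertex, so $d=q+O(1/n)\ge p-o(1)$.

The number $D_t(f)$ is the probability that a random map $V(C)\to V$ sends every edge to an edge. Such a random map is non-injective with probability $O(1/n)$, so $D_t(f)\le p^m+o(1)$. Theorem 2, with $d$ in place of $p$, now gives

$$d^m+\big(\|f-d\|/9\big)^m\le p^m+o(1).$$

Hence $d=p+o(1)$ and $\|f-d\|=o(1)$. A constant function $c$ has norm $|c|$, so the triangle inequality yields $\|f\|=p+o(1)$ and $\|f-q\|=o(1)$. $\blacksquare$

## 4. Agreement with the cycles of Lenz and Mubayi

Before its vertices are enlarged, the cycle of [6, 7] consists of $r$ *steps*, indexed by $i\in\mathbb Z_r$. A step has vertex classes $A,B_2,\dots,B_t$ and one edge for each binary string of length $t-1$. This edge contains the vertex of $A$ labeled by the string. For each $j$, it also contains the vertex of $B_{j+1}$ labeled by the string with bit $j$ deleted. For every $\omega\in\{0,1\}^{t-2}$, the $A$-vertex $\omega1$ of step $i$ is identified with the $A$-vertex $\omega0$ of step $i+1$.

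Give the edge $\omega b$ of step $i$ the name $(2i+b,\omega)\in\mathbb Z_{2r}\times\{0,1\}^{t-2}$. Each vertex then lies in exactly two edges, and the vertices correspond to the following pairs:

- In $B_t$, the pairs $(2i,\omega)$ and $(2i+1,\omega)$.
- In $A$, the pairs $(2i+1,\omega)$ and $(2i+2,\omega)$.
- In $B_{j+1}$ for $1\le j\le t-2$, the pairs $(s,\omega)$ and $(s,\omega')$ where $\omega,\omega'$ differ exactly in bit $j$.

For each fixed $\omega$, the first two kinds of vertices form a cycle of length $2r$. Each bit of $\omega$ then records one doubling. So this hypergraph is $F_t$, with its classes in the order $A,B_t,B_2,\dots,B_{t-1}$. Theorem 1 allows any order of the parts, and the eigenvalues do not depend on the order because $\tau$ is symmetric. Thus every cycle of [6, 7] is covered.

## 5. Remarks

**An explicit bound.** If $H$ has no loops, then $d=q$, and Theorem 2 gives

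$$\lambda_{2,\pi}(H)\le9\,\big(D_t(\tau)-q^m\big)^{1/m}\,n^{k/2}$$

for every $n$ and every density.

**Sharpness.** Let $X_i=\{-1,1\}$ and $f=p+\delta x_1\cdots x_t$ with $\delta>0$, so that $\|f-p\|=\delta$. Expand $D_t(f)$ as a sum over sets of edges. A set contributes only if it covers every vertex an even number of times. Since $F_t$ is connected and $2$-regular, only the empty set and the full set do so. Hence $D_t(f)=p^m+\delta^m$. In Theorem 2, therefore, the exponent of $\|f-p\|$ cannot be lowered, and $9$ cannot be replaced by a constant smaller than $1$.

**The order of the parts.** The proof in [7] uses the cycle count for every ordering of $\pi$. It relies on the assertion that all orderings give isomorphic cycles (Lemma 3 in the arXiv version of [6]). This is true for length four but can fail for longer cycles.

To see this, take $t=3$ and form the graph on $E(C_{\pi,2r})$ in which two hyperedges are adjacent when they share exactly one vertex. For $(k_1,k_2,k_3)=(1,1,2)$, this graph consists of two disjoint cycles of length $2r$. For $(2,1,1)$, it consists of $r$ disjoint cycles of length four. These graphs differ when $r\ge3$. Our proof uses a single, arbitrary ordering, so the theorem of [7] holds whichever cycle is meant.
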